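\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nG}{\nabla_\G}
\newcommand{\nM}{\nabla_M}
\newcommand{\dG}{\operatorname{div}_\G}
\newcommand{\DG}{\Delta_\G}
\newcommand{\uD}{\underline{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
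\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\begin{document}

\title[$\LL^p$ theory for the tangent Stokes problem]
{$\LL^p$-based Sobolev theory for the tangent Stokes problem on closed hypersurfaces: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35Q30, 47A53, 58J05, 76D07}
\keywords{PDEs on manifolds, Sobolev regularity, Bochner Laplacian, Stokes, Schur complement, Fredholm alternative}

\begin{abstract}
Benavides, Nochetto and Shakipov proved that the Bochner--Laplace and tangent Stokes problems on a closed hypersurface $\G$ are well-posed in $\WW^{1,p}$, $1<p<\infty$, if $\G$ is $C^2$, and $\WW^{m+2,p}$-regular if $\G$ is $C^{m+2,1}$.
We give a short proof that treats all orders of differentiability at once.
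It rests on two observations.
The Bochner Laplacian, completed by a scalar operator on the normal component, is a compact perturbation of the componentwise Laplace--Beltrami operator.
The pressure Schur complement of the Stokes system is a compact perturbation of the identity.
The proof needs no inf-sup condition, Helmholtz decomposition or bootstrapping.
It also lowers the hypothesis $C^2$ to $C^{1,1}$, which answers a question of those authors.
Their results on the tangent Navier--Stokes equations follow as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G\subset\RR^{d+1}$, $d\ge2$, be a compact connected embedded hypersurface without boundary, of class at least $C^{1,1}$.
Write $\bnu$ for its outward unit normal and $\bP:=\bI-\bnu\otimes\bnu$.
We consider the problems
\begin{align}
-\Delta_B\bu&=\bff, \label{VL}\tag{\textbf{VL}}\\
-\Delta_B\bu+\nG\pi&=\bff,\qquad \dG\bu=g, \label{S}\tag{\textbf{S}}\\
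-\Delta_B\bu+(\nG\bu)\bu+\nG\pi&=\bff,\qquad \dG\bu=g. \label{NS}\tag{\textbf{NS}}
\end{align}
Here $\nG$ is the covariant gradient and $\Delta_B:=\bP\dG\nG$ is the Bochner Laplacian.
The fields $\bu,\bff$ are tangential, and the scalars $\pi,g$ have mean zero.

Benavides, Nochetto and Shakipov \cite{BNS} developed an $\LL^p$ theory for these problems under low regularity of $\G$.
Its central result is the well-posedness and higher regularity of \eqref{S} \cite[Theorem 1.2]{BNS}.
The purpose of this paper is to prove that theorem more simply.
The only results on elliptic equations that we assume are the textbook interior estimates for one scalar equation in $\RR^d$.

\subsubsection*{Preliminary notations}
Throughout, $1<p<\infty$ and $p^*:=p/(p-1)$.
Function spaces are taken over $\G$ unless another domain is shown, and $\|\cdot\|_{j,p}$ is the norm of $\WW^{j,p}$.
We put $\WW^{-j,p}:=(\WW^{j,p^*})'$ for $j=1,2$.
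Boldface spaces consist of $\RR^{d+1}$-valued fields.
The subscripts $t$ and $\#$ indicate the constraints $\bnu\cdot\bv=0$ and $\int_\G q=0$.
We identify $\bW^{-1,p}_t$ with $(\bW^{1,p^*}_t)'$; see \eqref{split}.
Repeated indices are summed.

\subsection{Background}

\subsubsection*{Vector--Laplace problem}
Uniqueness for \eqref{VL} amounts to the absence of nonzero parallel tangent fields.
Hansbo, Larson and Larsson \cite{HLL} observed, for smooth surfaces, that such a field must vanish where $\G$ is curved, and hence everywhere.
This is extended to $C^2$ hypersurfaces in \cite[Lemma 3.2]{BNS} by means of a weak Riemann curvature tensor, and the case $C^{1,1}$ is left open there.
The analysis in \cite{BNS} continues with a Poincar\'e inequality and the $\LL^2$ theory.
It then raises the integrability and the differentiability of the solution step by step, viewing each Cartesian component as the solution of a scalar problem covered by \cite{BNSscalar}.

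\subsubsection*{Tangent Stokes and Navier--Stokes problems}
The $\LL^2$ theory of the surface Stokes problem is found in Jankuhn, Olshanskii and Reusken \cite{JOR}.
Olshanskii, Reusken and Zhiliakov \cite[Lemma 2.1]{ORZ} proved $\WW^{2,2}$-regularity for $d=2$ by decoupling the pressure from the velocity.
In \cite{BNS} this decoupling is carried to all $d$ and $p$.
It is combined with a Helmholtz--Weyl decomposition, ultra-weak solutions, a further bootstrap and a compactness argument to verify the hypotheses of the generalized Babu\v{s}ka--Brezzi theorem.
Higher regularity follows by induction, and \eqref{NS} is treated on the basis of the linear theory.
We know of no other proof in this generality.

Nochetto and Shakipov \cite{NS25,NS26} use the same decoupling to obtain elliptic reformulations in $\LL^2$-based spaces, whose well-posedness they deduce from that of the original problem.
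On smooth closed manifolds, Kohr, Nistor and Wendland \cite[Theorem 6.1]{KNW} show by pseudodifferential methods that a generalized Stokes operator is Fredholm of index zero in the energy space.
In flat domains, the pressure Schur complement is the classical Uzawa or Cosserat operator \cite{Crouzeix,SvW}.
It is well known to be the identity on a flat torus, and this fact motivates our approach.

\subsection{Statements of the main results}

\begin{thm}[Bochner--Laplace]\label{thm:bl}
Let $\G$ be of class $C^{1,1}$ and $1<p<\infty$.
Each $\bff\in\bW^{-1,p}_t$ determines exactly one $\bu\in\bW^{1,p}_t$ with
\[
\int_\G\nG\bu:\nG\bv=\langle\bff,\bv\rangle\qquad\forall\,\bv\in\bW^{1,p^*}_t.
\]
If $k\ge0$ is an integer, $\G$ is of class $C^{k+1,1}$ and $\bff\in\bW^{k-1,p}_t$, then $\bu\in\bW^{k+1,p}_t$ and
\[
\|\bu\|_{k+1,p}\le C(\G,k,p)\,\|\bff\|_{k-1,p}.
\]
When $k\ge1$, equation \eqref{VL} holds a.e.
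\end{thm}

\begin{thm}[tangent Stokes]\label{thm:stokes}
Let $\G$ be of class $C^{1,1}$ and $1<p<\infty$.
Each $(\bff,g)\in\bW^{-1,p}_t\times\LL^p_\#$ determines exactly one $(\bu,\pi)\in\bW^{1,p}_t\times\LL^p_\#$ with
\begin{equation}\label{weakS}
\begin{aligned}
\int_\G\nG\bu:\nG\bv-\int_\G\pi\dG\bv&=\langle\bff,\bv\rangle&&\forall\,\bv\in\bW^{1,p^*}_t,\\
\int_\G q\dG\bu&=\int_\G g\,q&&\forall\,q\in\LL^{p^*}_\#.
\end{aligned}
\end{equation}
If $k\ge0$ is an integer, $\G$ is of class $C^{k+1,1}$ and $(\bff,g)\in\bW^{k-1,p}_t\times\WW^{k,p}_\#$, then $(\bu,\pi)\in\bW^{k+1,p}_t\times\WW^{k,p}_\#$ and
\[
\|\bu\|_{k+1,p}+\|\pi\|_{k,p}\le C(\G,k,p)\big(\|\bff\|_{k-1,p}+\|g\|_{k,p}\big).
\]
When $k\ge1$, the equations \eqref{S} hold a.e.
\end{thm}

The case $k=0$ is the well-posedness part of \cite[Theorems 1.1 and 1.2]{BNS}, with $C^{1,1}$ in place of $C^2$.
The case $k=m+1$ is the regularity part of those theorems.

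To describe the proof, put $L:=-\Delta_B$ and $\Lambda:=1-\DG$, and let $\equiv$ denote equality modulo compact operators.
We show that, for every $k$ and $p$,
\[
L\bP+\bnu\Lambda\bnu^T\equiv\Lambda,\qquad\qquad -\dG L^{-1}\nG\equiv \mathrm{Id}.
\]
The right-hand sides are invertible, so only injectivity remains to be checked.
For $k=0$ and $p\ge2$ it comes from the energy identity.
It passes to $p<2$ by symmetry and to $k\ge1$ by inclusion.
Thus regularity requires no separate argument.

The linear theory also yields \cite[Theorems 1.3--1.5]{BNS}.
A weak solution of \eqref{NS} is a pair in $\bW^{1,p}_t\times\LL^p_\#$ that satisfies \eqref{weakS} with $\bff-(\nG\bu)\bu$ in place of $\bff$.

\begin{corollary}[tangent Navier--Stokes]\label{cor:ns}
Let $\G$ be of class $C^{1,1}$ and $(\bff,g)\in\bW^{-1,p}_t\times\LL^p_\#$.
\begin{enumerate}
\item[(a)] If $d\le4$, $p\ge2$ and $g=0$, then \eqref{NS} has a weak solution.
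\item[(b)] Let $p\ge\frac43$ if $d=2$, $p>\frac32$ if $d=3$, and $p\ge\frac d2$ if $d\ge4$.
There are $\delta_0,\rho,C>0$, depending on $\G$ and $p$, with the following property.
If $\delta:=\|\bff\|_{-1,p}+\|g\|_{0,p}\le\delta_0$, then \eqref{NS} has exactly one weak solution with $\|\bu\|_{1,p}\le\rho$, and $\|\bu\|_{1,p}+\|\pi\|_{0,p}\le C\delta$.
\item[(c)] Let $p>\max\{\frac43,\frac d2\}$, let $\G$ be of class $C^{m+2,1}$ with $m\ge0$, and let $(\bff,g)\in\bW^{m,p}_t\times\WW^{m+1,p}_\#$.
Every weak solution lies in $\bW^{m+2,p}_t\times\WW^{m+1,p}_\#$, satisfies \eqref{NS} a.e., and obeys
\[
\|\bu\|_{m+2,p}+\|\pi\|_{m+1,p}\le C(M+M^n),\qquad M:=\|\bff\|_{m,p}+\|g\|_{m+1,p}+\|\bu\|_{1,p},
\]
where $C$ and the integer $n\ge2$ depend only on $\G$, $m$ and $p$.
\end{enumerate}
\end{corollary}

\subsubsection*{Summary of the main contributions}
We take two ideas from \cite{BNS,ORZ}: comparing $\Delta_B$ with the componentwise Laplacian, and commuting it with the gradient.
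What we add is the following.
\begin{itemize}
\item Both ideas are turned into identities modulo compact operators, valid on the whole Sobolev scale.
This removes from the linear theory the Poincar\'e inequality, the Helmholtz--Weyl decomposition, all inf-sup conditions, all iterations of Sobolev embeddings and the induction on $m$.
\item The identity that controls the pressure also excludes parallel fields, so the Riemann tensor is not needed.
\item The base regularity of $\G$ drops to $C^{1,1}$, which settles the question raised after \cite[Lemma 3.2]{BNS}.
\end{itemize}

Section \ref{sec:prelim} sets up the calculus on $\G$ and inverts $\Lambda$.
Sections \ref{sec:bl} and \ref{sec:stokes} prove the two theorems, and Section \ref{sec:ns} derives the corollary.
Appendix \ref{app} contains the one geometric computation.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:stokes}, $\G$ is of class $C^{k+1,1}$ for an integer $k\ge0$.
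We use the \emph{Fredholm alternative} in this form \cite[Theorem 6.6 and Corollary 2.7]{Brezis}: if an operator between Banach spaces is injective and differs from an isomorphism by a compact operator, then it is an isomorphism.

\subsection{Differential geometry and Sobolev spaces on \texorpdfstring{$\G$}{Gamma}}

The spaces $\WW^{j,p}$, $0\le j\le k+2$, are defined by charts.
Restrictions of smooth functions on $\RR^{d+1}$ are dense in them, by a partition of unity and mollification in graph coordinates.
The inclusions $\WW^{j+1,p}\subset\WW^{j,p}$, $-1\le j\le k+1$, are compact by Rellich's theorem and, for $j=-1$, duality.

Let $\uD_1\phi,\dots,\uD_{d+1}\phi$ be the components of the tangential gradient $\nG\phi$ of a scalar $\phi$.
For a vector field $\bv$ set
\[
(\nM\bv)_{ij}:=\uD_jv_i,\qquad \nG\bv:=\bP\nM\bv,\qquad \dG\bv:=\uD_iv_i=\tr\nG\bv,
\]
and note that $(\nM\bv)\bP=\nM\bv$.
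The divergence of a matrix is taken by rows, and $\DG:=\dG\nG$ on scalars.
We have $\bnu\in\bW^{k+1,\infty}$.
The shape operator $\bB:=\nM\bnu$ has entries in $\WW^{k,\infty}$, is symmetric, and satisfies $\bB\bnu=0$.
Its eigenvalues on the tangent plane are the principal curvatures $\kappa_1,\dots,\kappa_d$.
The mean and Ricci curvatures are
\[
H:=\tr\bB,\qquad \bR:=H\bB-\bB^2 .
\]

Functions in $\WW^{k+1,\infty}$ are multipliers of $\WW^{j,p}$ for $-1\le j\le k+1$, acting by duality when $j=-1$.
Hence $\bw=\bP\bw+\bnu(\bnu\cdot\bw)$ gives a topological direct sum
\begin{equation}\label{split}
\bW^{j,p}=\bW^{j,p}_t\oplus\bnu\,\WW^{j,p},\qquad -1\le j\le k+1 .
\end{equation}
The space $\bW^{-1,p}_t$ consists of the functionals that vanish on $\bnu\,\WW^{1,p^*}$, which identifies it with $(\bW^{1,p^*}_t)'$.

For $\bv\in\bW^{1,p}_t$, differentiating $\bnu\cdot\bv=0$ gives
\begin{equation}\label{gauss}
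(\nM\bv)^T\bnu=-\bB\bv,\qquad\text{that is,}\qquad \nM\bv=\nG\bv-\bnu\otimes\bB\bv .
\end{equation}
The divergence theorem says that $\int_\G\dG\bv=0$ for $\bv\in\bW^{1,1}_t$.
Applied to $\phi\,\bP\be_i$, it becomes
\begin{equation}\label{ibp}
\int_\G\uD_i\phi=\int_\G H\nu_i\,\phi\qquad\forall\,\phi\in\WW^{1,1}.
\end{equation}
It also gives $\int_\G\nG\phi\cdot\bv=-\int_\G\phi\dG\bv$ for tangential $\bv$.
We use this last formula to define $\nG:\LL^p\to\bW^{-1,p}_t$ and $\dG:\bL^p_t\to\WW^{-1,p}$.

The next lemma is a classical formula of Bochner; for hypersurfaces see \cite[Lemma 2.1]{JOR}, \cite[Lemma 2.13]{BNS} and \cite{NS26}.
We prove it for $C^{1,1}$ hypersurfaces in Appendix \ref{app}.

\begin{lemma}[Bochner identity]\label{lem:bochner}
For $\bu\in\bW^{1,p}_t$ and $\bv\in\bW^{1,p^*}_t$,
\begin{equation}\label{bochner}
\int_\G(\nG\bu)^T:\nG\bv=\int_\G\dG\bu\,\dG\bv-\int_\G\bR\bu\cdot\bv .
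\end{equation}
Moreover, $\nG\nG\phi$ is symmetric for every $\phi\in\WW^{2,p}$.
\end{lemma}

\subsection{The Laplace--Beltrami problem}

The following scalar fact is standard, and a version of it \cite{BNSscalar} is taken as known in \cite{BNS}.
We include its derivation from the flat theory.

\begin{lemma}[scalar isomorphism]\label{lem:scalar}
The operator $\Lambda:=1-\DG:\WW^{j+2,p}\to\WW^{j,p}$ is an isomorphism for $-1\le j\le k$.
\end{lemma}

\begin{proof}
On a coordinate ball $\Omega$ we have $\Lambda\phi=\phi-\partial_\alpha(a_{\alpha\beta}\partial_\beta\phi)-b_\alpha\partial_\alpha\phi$, with $a\in\WW^{k+1,\infty}(\Omega)$ uniformly elliptic and $b\in\WW^{k,\infty}(\Omega)$.
We use two interior results.
\begin{enumerate}
\item[(E1)] If $\phi\in\WW^{1,2}(\Omega)$ and $\Lambda\phi\in\LL^2(\Omega)\cap\LL^p(\Omega)$, then $\phi\in\WW^{2,p}_{\rm loc}(\Omega)$, and
$\|\phi\|_{\WW^{2,p}(\Omega')}\le C(\|\Lambda\phi\|_{\LL^p(\Omega)}+\|\phi\|_{\LL^p(\Omega)})$ for $\Omega'\Subset\Omega$ \cite[Theorems 8.8, 9.11 and Lemma 9.16]{GT}.
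\item[(E2)] If $\phi\in\WW^{2,p}_{\rm loc}(\Omega)$ and $\Lambda\phi\in\WW^{j,p}_{\rm loc}(\Omega)$ with $1\le j\le k$, then $\phi\in\WW^{j+2,p}_{\rm loc}(\Omega)$ \cite[Theorem 9.19]{GT}.
\end{enumerate}
For $h\in\LL^2\cap\LL^p$, the Riesz representation theorem gives a unique $\phi\in\WW^{1,2}$ with $\Lambda\phi=h$.
By (E1), $\phi\in\WW^{2,p}$ and
\begin{equation}\label{cz}
\|\phi\|_{2,p}\le C(\|h\|_{0,p}+\|\phi\|_{0,p}).
\end{equation}
This proves the case $j=0$, $p\ge2$.
Whenever the case $j=0$ is known for $p^*$, the identity $\int_\G\phi z=\int_\G(\Lambda\phi)\,\Lambda^{-1}z$, $z\in\LL^{p^*}$, yields
\begin{equation}\label{dual}
\|\phi\|_{0,p}\le C\|\Lambda\phi\|_{-2,p}\qquad\forall\,\phi\in\WW^{2,p}.
\end{equation}
For $p<2$ this gives injectivity and removes the last term of \eqref{cz}.
Surjectivity then follows because $\LL^2$ is dense in $\LL^p$.
So the case $j=0$ and \eqref{dual} hold for all $p$, and (E2) gives the cases $j\ge1$.

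Finally, $\Lambda^{-1}:\LL^p\to\WW^{2,p}$ extends by \eqref{dual} to a bounded map $\WW^{-2,p}\to\LL^p$.
The complex interpolation identity $[\LL^p,\WW^{2,p}]_{1/2}=\WW^{1,p}$ passes from $\RR^d$ to $\G$ by charts and a partition of unity, and by duality $[\WW^{-2,p},\LL^p]_{1/2}=\WW^{-1,p}$ \cite[Theorems 6.4.2, 6.4.5 and Corollary 4.5.2]{BL}.
Hence the extension is bounded from $\WW^{-1,p}$ to $\WW^{1,p}$.
By density it is a two-sided inverse of $\Lambda$, which is the case $j=-1$.
\end{proof}

We let $\Lambda$ act on vector fields componentwise.

\section{The Bochner--Laplace problem}\label{sec:bl}

We begin with uniqueness.
As in \cite{HLL,BNS}, we look for a point where curvature forces a parallel field to vanish.
To find one when $\bB$ is merely bounded, we use the classical height-function argument for the Gauss map \cite{CL}.

\begin{lemma}[no parallel fields]\label{lem:parallel}
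If $\bu\in\bW^{1,2}_t$ and $\nG\bu=0$, then $\bu=0$.
\end{lemma}

\begin{proof}
By \eqref{bochner}, the tangential field $\bR\bu$ is orthogonal to $\bW^{1,2}_t$, so $\bR\bu=0$ a.e.
Also $\nG|\bu|^2=2(\nG\bu)^T\bu=0$, so $|\bu|$ equals a constant $c$ a.e.
Let $E\subset\G$ be a set of full measure on which $\bnu$ is differentiable, $\bu$ is tangential, $\bR\bu=0$ and $|\bu|=c$.

Put $Z:=(\G\setminus E)\cup\{\bx\in E:\kappa_1\cdots\kappa_d=0\}$.
The map $\bnu:\G\to\mathbb S^d$ is Lipschitz, so the area formula \cite[\S3.3]{EG} gives
\[
\mathcal H^d(\bnu(Z))\le\int_Z|\kappa_1\cdots\kappa_d|=0 .
\]
Choose $\be\in\mathbb S^d$ with $\pm\be\notin\bnu(Z)$, and let $\bx_0$ maximize $\bx\cdot\be$ over $\G$.
Then $\bnu(\bx_0)=\pm\be$, so $\bx_0\notin Z$.
The principal curvatures at $\bx_0$ are therefore nonzero.
They have a common sign, because $\G$ lies on one side of its tangent plane there.
Since $d\ge2$, the eigenvalues $\kappa_i\sum_{j\ne i}\kappa_j$ of $\bR(\bx_0)$ on that plane are positive.
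Hence $\bu(\bx_0)=0$ and $c=0$.
\end{proof}

For $\G$ of class $C^2$ the area formula can be skipped: take for $\bx_0$ any point of $E$ close enough to a point of $\G$ farthest from the origin.

Define $L:\bW^{1,p}_t\to\bW^{-1,p}_t$ by $\langle L\bu,\bv\rangle:=\int_\G\nG\bu:\nG\bv$ for $\bv\in\bW^{1,p^*}_t$.
By \eqref{gauss} we have $\nM\bu:\nM\bv=\nG\bu:\nG\bv+\bB\bu\cdot\bB\bv$, that is,
\begin{equation}\label{Lformula}
L\bu=\bP\Lambda\bu-(\bI+\bB^2)\bu .
\end{equation}
In particular, $L$ maps $\bW^{k+1,p}_t$ boundedly into $\bW^{k-1,p}_t$.
If $k\ge1$ and $\bu\in\bW^{2,p}_t$, the rows of $\nG\bu$ lie in $\bW^{1,p}_t$, and integrating $\nG\bu:\nG\bv=\nG\bu:\nM\bv$ by parts shows that $L\bu=-\Delta_B\bu$ a.e.

\begin{proof}[Proof of Theorem \ref{thm:bl}]
It suffices to show, for each $k$ and $p$, that $L:\bW^{k+1,p}_t\to\bW^{k-1,p}_t$ is an isomorphism.

\smallskip\noindent\textbf{Step 1: Reduction to injectivity.}
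Let $\equiv$ denote equality modulo compact operators $\WW^{k+1,p}\to\WW^{k-1,p}$, scalar or vector-valued.
For $\theta\in\WW^{k+1,\infty}$ the product rule gives
\[
\theta\Lambda\phi-\Lambda(\theta\phi)=\dG(\phi\nG\theta)+\nG\theta\cdot\nG\phi .
\]
As operators acting on $\phi$, the first term on the right is bounded $\WW^{k,p}\to\WW^{k-1,p}$ and the second is bounded $\WW^{k+1,p}\to\WW^{k,p}$.
By Rellich's theorem, $\Lambda\theta\equiv\theta\Lambda$.
Likewise $\bI+\bB^2\equiv0$, since this matrix acts boundedly on $\bW^{k,p}$.

Now extend $L$ to all vector fields by
\[
A:\bW^{k+1,p}\to\bW^{k-1,p},\qquad A\bw:=L(\bP\bw)+\bnu\,\Lambda(\bnu\cdot\bw).
\]
Using \eqref{Lformula} and commuting $\Lambda$ with the entries of $\bP$ and $\bnu$, we find
\[
A\equiv\bP\Lambda\bP+\bnu\Lambda\bnu^T\equiv(\bP^2+\bnu\bnu^T)\Lambda=\Lambda .
\]
By Lemma \ref{lem:scalar} (scalar isomorphism) and the Fredholm alternative, $A$ is an isomorphism if it is injective.
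With respect to \eqref{split}, $A$ is block diagonal with blocks $L$ and $\Lambda$, and the second block is invertible.
Hence $L$ is an isomorphism if it is injective.

\smallskip\noindent\textbf{Step 2: Injectivity.}
Let $k=0$ and $L\bu=0$.
If $p\ge2$, we may test with $\bu$ and obtain $\nG\bu=0$, so $\bu=0$ by Lemma \ref{lem:parallel} (no parallel fields).
Thus $L$ is an isomorphism for $k=0$, $p\ge2$.
If $p<2$, then $\langle L\bv,\bu\rangle=\langle L\bu,\bv\rangle=0$ for all $\bv\in\bW^{1,p^*}_t$.
As $p^*>2$, the functionals $L\bv$ exhaust $(\bW^{1,p}_t)'$, and again $\bu=0$.
For $k\ge1$, $L$ is a restriction of the operator with $k=0$, so it is injective too.
\end{proof}

\begin{remark}[Poincar\'e inequality]\label{rem:poincare}
As a by-product, $\|\bu\|_{1,p}\le C\|L\bu\|_{-1,p}\le C'\|\nG\bu\|_{0,p}$ for all $\bu\in\bW^{1,p}_t$.
\end{remark}

\section{Tangent Stokes equations}\label{sec:stokes}

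Having inverted $L$, we can eliminate the velocity.
What remains is the pressure Schur complement
\[
S:=-\dG L^{-1}\nG:\WW^{k,p}_\#\to\WW^{k,p}_\#,
\]
which is well defined and bounded by Theorem \ref{thm:bl} and the divergence theorem.

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
Since $\dG\bu-g$ has mean zero, \eqref{weakS} says that $L\bu+\nG\pi=\bff$ and $\dG\bu=g$.
This is equivalent to
\[
S\pi=g-\dG L^{-1}\bff,\qquad \bu=L^{-1}(\bff-\nG\pi).
\]
All assertions therefore follow once $S$ is shown to be an isomorphism for each $k$ and $p$.

\smallskip\noindent\textbf{Step 1: Reduction to injectivity.}
Given $\pi\in\WW^{k,p}_\#$, let $\phi:=\Lambda^{-1}\pi\in\WW^{k+2,p}_\#$, so that $-\DG\phi=\pi-\phi$.
Lemma \ref{lem:bochner} (Bochner identity) with $\bu=\nG\phi$ reads
\[
L\nG\phi=-\nG\DG\phi-\bR\nG\phi=\nG\pi-(\bI+\bR)\nG\phi .
\]
Applying $-\dG L^{-1}$ and rearranging, we obtain
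\begin{equation}\label{schur}
S\pi=\pi-\big[\phi+\dG L^{-1}(\bI+\bR)\nG\phi\big].
\end{equation}
The map $\pi\mapsto\phi$ is compact from $\WW^{k,p}$ to $\WW^{k+1,p}$.
The bracket is a bounded linear function of $\phi\in\WW^{k+1,p}$ with values in $\WW^{k,p}$, because $\bR$ has entries in $\WW^{k,\infty}$.
So $S-\mathrm{Id}$ is compact, and $S$ is an isomorphism if it is injective.

\smallskip\noindent\textbf{Step 2: Injectivity.}
For $\pi\in\LL^p_\#$ and $q\in\LL^{p^*}_\#$, put $\bw_\pi:=L^{-1}\nG\pi$ and $\bw_q:=L^{-1}\nG q$.
Then
\begin{equation}\label{symS}
\int_\G q\,S\pi=\langle\nG q,\bw_\pi\rangle=\int_\G\nG\bw_q:\nG\bw_\pi=\int_\G\pi\,Sq .
\end{equation}
Let $k=0$ and $S\pi=0$.
If $p\ge2$, the choice $q=\pi$ gives $\nG\bw_\pi=0$, hence $\nG\pi=L\bw_\pi=0$.
Testing with $\nG\phi$, where $\phi=\Lambda^{-1}\pi$, gives $0=-\int_\G\pi\DG\phi=\int_\G(|\nG\phi|^2+|\DG\phi|^2)$.
So $\pi=\phi$ is constant, and it vanishes because its mean does.
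Thus $S$ is an isomorphism for $k=0$, $p\ge2$.
If $p<2$, \eqref{symS} shows that $\pi$ is orthogonal to $S(\LL^{p^*}_\#)=\LL^{p^*}_\#$, and again $\pi=0$.
For $k\ge1$, injectivity follows by restriction.
\end{proof}

\section{Tangent Navier--Stokes equations}\label{sec:ns}

This section is not needed for the two theorems.
It derives Corollary \ref{cor:ns} from Theorem \ref{thm:stokes} by standard arguments from the flat case.
The Galerkin scheme is that of \cite[Chapter II, \S1]{Temam}, and the splitting of a critical coefficient into a small part and a bounded part is in the spirit of \cite{BK}.

For $p$ as in (b), a range that contains those of (a) and (c),
\begin{equation}\label{conv}
\|(\nG\bu)\bw\|_{-1,p}\le C\|\bu\|_{1,p}\|\bw\|_{1,p}\qquad\forall\,\bu,\bw\in\bW^{1,p}_t .
\end{equation}
Indeed, it is enough to bound $|\bw||\bv|$ in $\LL^{p^*}$ for $\bv\in\bW^{1,p^*}_t$.
If $p^*<d$, Sobolev's embedding gives $\bw\in\bL^d$ and $\bv\in\bL^{dp^*/(d-p^*)}$.
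Otherwise $d=2$ and $\frac43\le p\le2$.
Then $\bw\in\bL^4\subset\bL^{p^*}$, while $\bv\in\bL^4$ if $p=2$ and $\bv\in\bL^\infty$ if $p<2$.

\subsection{Existence of incompressible solutions}

\begin{proof}[Proof of Corollary \ref{cor:ns}\,(a)]
\textbf{Step 1: Case $p=2$.}
Let $V:=\{\bv\in\bW^{1,2}_t:\dG\bv=0\}$, and let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces with dense union.
Since $\WW^{1,2}\subset\LL^4$, the divergence theorem applies to $(\bu\cdot\bv)\bu$ for $\bu,\bv\in V$ and gives
\[
\int_\G(\nG\bu)\bu\cdot\bv=-\int_\G(\bu\otimes\bu):\nG\bv .
\]
In particular, both sides vanish for $\bv=\bu$.
By Remark \ref{rem:poincare} (Poincar\'e inequality), $\langle L\bu+(\nG\bu)\bu-\bff,\bu\rangle>0$ on a large sphere in $V$.
Brouwer's theorem \cite[Chapter II, Lemma 1.4]{Temam} then gives $\bu_n\in V_n$ inside that sphere with
\[
\int_\G(\nG\bu_n-\bu_n\otimes\bu_n):\nG\bv=\langle\bff,\bv\rangle\qquad\forall\,\bv\in V_n .
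\]
A subsequence converges to some $\bu$, weakly in $V$ and strongly in $\bL^2$.
The products $\bu_n\otimes\bu_n$ are bounded in $\LL^2$ and converge in $\LL^1$, so they converge weakly in $\LL^2$.
Hence $\bu$ satisfies the same equation for all $\bv\in V$.
Let $(\bu',\pi)$ solve \eqref{weakS} with data $(\bff-(\nG\bu)\bu,0)$.
Testing both equations with $\bu-\bu'\in V$ gives $\bu'=\bu$, so $(\bu,\pi)$ is a weak solution.

\smallskip\noindent\textbf{Step 2: Case $p>2$.}
Suppose that this solution lies in $\bW^{1,q}_t\times\LL^q_\#$, and let $2\le q<s\le p$ with $\frac1q-\frac1s\le\frac14$.
By truncation, write $\bu=\ba+\bb$ with $\bb$ bounded and $\|\ba\|_{0,4}$ as small as we wish.
For $r\in\{q,s\}$, the map $\bw\mapsto(\nG\bw)\ba$ has norm at most $C\|\ba\|_{0,4}$ from $\bW^{1,r}_t$ to $\bW^{-1,r}_t$, because $\WW^{1,r^*}\subset\LL^{4r^*/(4-r^*)}$ when $d\le4$.
So the Stokes operator remains invertible, for both exponents, when this term is added.
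Now
\[
L\bu+(\nG\bu)\ba+\nG\pi=\bff-(\nG\bu)\bb,\qquad \dG\bu=0,
\]
and the right-hand side lies in $\bW^{-1,s}_t$ since $\LL^q\subset\WW^{-1,s}$.
Existence for $s$ and uniqueness for $q$ show that $(\bu,\pi)$ is a weak solution in $\bW^{1,s}_t\times\LL^s_\#$.
At most two such steps, $2\to\min\{p,4\}\to p$, complete the proof.
\end{proof}

\subsection{Well-posedness for small data}

\begin{proof}[Proof of Corollary \ref{cor:ns}\,(b)]
Let $(T\bu,\Pi\bu)$ solve \eqref{weakS} with data $(\bff-(\nG\bu)\bu,g)$.
By Theorem \ref{thm:stokes} and \eqref{conv}, there is $K=K(\G,p)$ with
\begin{align*}
\|T\bu\|_{1,p}+\|\Pi\bu\|_{0,p}&\le K(\delta+\|\bu\|_{1,p}^2),\\
\|T\bu-T\bw\|_{1,p}&\le K(\|\bu\|_{1,p}+\|\bw\|_{1,p})\|\bu-\bw\|_{1,p}.
\end{align*}
Take $\rho:=1/(4K)$ and $\delta_0:=\rho/(2K)$.
Then $T$ is a contraction of the closed ball of radius $\rho$ in $\bW^{1,p}_t$.
Its unique fixed point gives the solution, and the first inequality gives the bound with $C=2K$.
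\end{proof}

\subsection{Higher regularity}

\begin{proof}[Proof of Corollary \ref{cor:ns}\,(c)]
Put $\bN:=(\nG\bu)\bu$.
The hypothesis on $p$ allows us to fix a finite $r>\max\{d,p,p^*\}$ with $\WW^{1,p}\subset\LL^r$; for $p<d$ take $r=dp/(d-p)$.
Then $\bN\in\bL^s_t$ for $\frac1s=\frac1p+\frac1r<1$.
Whenever $\bN\in\bL^s_t$ with $1<s<p$, Theorem \ref{thm:stokes} gives $\bu\in\bW^{2,s}_t$.
The Sobolev and H\"older inequalities then give $\bN\in\bL^{\tilde s}_t$, where
\[
\frac1{\tilde s}=\max\Big\{\frac1s-\Big(\frac1d-\frac1r\Big),\ \frac1p\Big\}.
\]
The gain $\frac1d-\frac1r$ is positive and fixed.
After finitely many steps $\bN\in\bL^p_t$, so $(\bu,\pi)\in\bW^{2,p}_t\times\WW^{1,p}_\#$.

Next suppose $\bu\in\bW^{j,p}_t$ with $2\le j\le m+1$.
Since $jp>d$, the space $\WW^{j,p}$ is a Banach algebra, and so $\bN=\bP\dG(\bu\otimes\bu)-g\bu\in\bW^{j-1,p}_t$.
Theorem \ref{thm:stokes} with $k=j$ gives $(\bu,\pi)\in\bW^{j+1,p}_t\times\WW^{j,p}_\#$, and we continue up to $j=m+1$.
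Every estimate used is linear or bilinear, and their number depends only on $d$, $m$ and $p$.
The final bound is therefore a polynomial in $M$ without constant term.
\end{proof}

\appendix

\section{A calculus identity on hypersurfaces}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:bochner}]
Let $\phi$ be smooth on $\RR^{d+1}$.
Then $\nG\phi=\nabla\phi-(\bnu\cdot\nabla\phi)\bnu$ is Lipschitz on $\G$, and
\[
\nG\nG\phi=\bP(\nabla^2\phi)\bP-(\bnu\cdot\nabla\phi)\bB
\]
is symmetric.
The symmetry extends to $\WW^{2,p}$ by density.
By \eqref{gauss}, $\uD_j\uD_i\phi=(\nG\nG\phi)_{ij}-\nu_i(\bB\nG\phi)_j$.
For tangential $\bu$ this gives the commutator rule (cf.\ \cite[Lemma 2.6]{DE})
\[
u_i(\uD_j\uD_i-\uD_i\uD_j)\phi=\nu_j\,\bB\bu\cdot\nG\phi .
\]
Now let $\bu\in\bW^{1,p}_t$, and let $\bv$ be smooth on $\RR^{d+1}$ but not necessarily tangential.
Integrate by parts with \eqref{ibp}, use $\nu_iu_i=0$, and apply the commutator rule to each $v_j$:
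\begin{align*}
\int_\G\big(\uD_iu_i\,\uD_jv_j-\uD_ju_i\,\uD_iv_j\big)
&=\int_\G\big(u_i(\uD_j\uD_i-\uD_i\uD_j)v_j-H\nu_ju_i\,\uD_iv_j\big)\\
&=\int_\G(\bB\bu-H\bu)\cdot(\nM\bv)^T\bnu .
\end{align*}
The first and last expressions contain only first derivatives of $\bv$, so by density they agree for all $\bv\in\bW^{1,p^*}$.
If $\bv$ is tangential, \eqref{gauss} turns the last one into $\int_\G(H\bu-\bB\bu)\cdot\bB\bv=\int_\G\bR\bu\cdot\bv$.
Finally,
\[
\uD_ju_i\,\uD_iv_j=\tr\big((\nM\bu)\bP(\nM\bv)\bP\big)=(\nG\bu)^T:\nG\bv,
\]
and \eqref{bochner} follows.
\end{proof}

\end{document}
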